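\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\sP}{\mathsf{P}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Mod}{\operatorname{mod}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\PGL}{\mathrm{PGL}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{mainth}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[A short proof of uniform perfectness]{A short proof of the
uniform perfectness of Berkovich Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

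\begin{abstract}
Okuyama proved that, over a complete and algebraically closed
non-archimedean field, the Berkovich Julia set of a rational function $f$
of degree $>1$ is uniformly perfect exactly when $f$ has no potentially good
reductions. We give a short direct proof, based on the tree structure of the
Berkovich projective line and one application of the Schwarz lemma.
The proof also gives a sharp estimate: if $\cS_0$ is the center of any three
Julia points, then the modulus of an annulus separating the Julia set is
at most the largest hyperbolic distance from $\cS_0$ to one of its preimages
under $f$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $K$ is an algebraically closed field, complete for a non-trivial
non-archimedean absolute value $|\cdot|$. Nothing is assumed about the
characteristic of $K$ or of its residue field. The value group $|K^*|$ is
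dense in $\bR_{>0}$. For $a\in K$ and $r\ge 0$, we write
$B(a,r):=\{z\in K:|z-a|\le r\}$.

\subsection{The Berkovich projective line}
The points of the Berkovich projective line $\sP^1$ are $\infty$ and the
multiplicative seminorms $\cS=|\cdot|_{\cS}$ on $K[z]$ that extend $|\cdot|$
(see \cite{Berkovich}). The supremum over a disk $B(a,r)$ is such a seminorm,
denoted by $\cS_{B(a,r)}$. Identifying $\cS_{B(a,0)}$ with $a$ makes
$\bP^1=K\cup\{\infty\}$ a dense subset of $\sP^1$, and we put
$\sH^1:=\sP^1\setminus\bP^1$. For $r>0$, the point $\cS_{B(a,r)}$ is of
type II if $r\in|K^*|$, and of type III otherwise.

In its weak topology, $\sP^1$ is a compact Hausdorff tree. Two points
$\cS,\cS'$ are joined by a unique arc, the interval $[\cS,\cS']$. Every point
of $[\cS,\cS']\setminus\{\cS,\cS'\}$ is of type II or III and separates $\cS$
from $\cS'$. In particular, a connected subset of $\sP^1$ is \emph{convex},
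that is, it contains the interval between any two of its points.

If $T\subset\sP^1$ consists of three distinct points, then the three intervals
joining them have exactly one common point, the \emph{center} of $T$.
The center may belong to $T$. It always lies strictly between two points of $T$,
so it is of type II or III.

For $\cS\neq\infty$, put $\diam\cS:=\inf_{a\in K}|z-a|_{\cS}$, which is
positive on $\sH^1$. The hyperbolic metric $\rho$ on $\sH^1$ is additive along
intervals and satisfies
\begin{gather}
 \rho(\cS,\cS')=\log\frac{\diam\cS'}{\diam\cS}
 \quad\text{whenever }\cS'\in[\cS,\infty].\label{eq:rho}
\end{gather}

\subsection{Separating annuli and uniformly perfect subsets}
For distinct $\cS,\cS'\in\sH^1$, let $U_{\overrightarrow{\cS\cS'}}$ be the
component of $\sP^1\setminus\{\cS\}$ containing $\cS'$. The annulus with ends
$\cS,\cS'$ and its modulus are
\begin{gather*}
 A=A(\cS,\cS'):=U_{\overrightarrow{\cS\cS'}}\cap U_{\overrightarrow{\cS'\cS}}
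 \quad\text{and}\quad\Mod A:=\rho(\cS,\cS').
\end{gather*}
The set $\sP^1\setminus A$ has two components. We say that $A$ \emph{separates}
a set $E\subset\sP^1$ if $E$ meets both of them and does not meet $A$.

\begin{definition}[\cite{Okuyama}]
A non-empty compact set $E\subset\sP^1$ is \emph{uniformly perfect} if it has
no isolated points and the moduli of the annuli separating it are bounded
from above.
\end{definition}

In \cite[Definition 1.1]{Okuyama}, the bound is required only for concentric
annuli, those with $\cS'\in[\cS,\infty]$. This gives the same notion, since
a separating annulus contains a concentric separating annulus of at least
half its modulus.

\subsection{Non-archimedean dynamics and the results}
Let $f\in K(z)$ have degree $>1$, and let $E(f)$ be the set of points of
$\bP^1$ whose backward orbit under $f$ is finite. A point of $\sP^1$ belongs
to the Berkovich Julia set $\sJ(f)$ if each of its open neighborhoods $U$
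satisfies
\begin{gather}
 \bigcup_{n\ge 1}f^n(U)\supset\sP^1\setminus E(f)\quad
 (\supset\sH^1).\label{eq:Julia}
\end{gather}
The Berkovich Fatou set is $\sF(f):=\sP^1\setminus\sJ(f)$. The function $f$ has
a \emph{potentially good reduction} when some point $\cS\in\sH^1$ is totally
invariant, that is, $f^{-1}(\cS)=\{\cS\}$.

Our aim is a short proof of the following theorem. Its complex predecessor is
due to Eremenko \cite{Eremenko}, Hinkkanen \cite{Hinkkanen}, and
Ma\~n\'e--da Rocha \cite{MR}.

\begin{mainth}[{Okuyama \cite[Theorem 1]{Okuyama}}]\label{th:up}
Let $f\in K(z)$ have degree $>1$. Then $\sJ(f)$ is uniformly perfect if and
only if $f$ has no potentially good reductions.
\end{mainth}

The substance of Theorem \ref{th:up} is the bound on the moduli, which we
obtain in an explicit form. For an explicit bound in complex dynamics, see
Sugawa \cite{Sugawa}.

\begin{mainth}\label{th:bound}
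Let $f\in K(z)$ have degree $>1$, and let $\cS_0$ be the center of a set $T$
of three distinct points of $\sJ(f)$. Then every annulus $A$ separating
$\sJ(f)$ satisfies
\begin{gather}
 \Mod A\le\max_{\cS\in f^{-1}(\cS_0)}\rho(\cS,\cS_0)<+\infty.\label{eq:bound}
\end{gather}
\end{mainth}

The only earlier proof of Theorem \ref{th:up} that we know is the one in
\cite[\S 3]{Okuyama}, which is modeled on \cite{MR}. It starts from a sequence
of separating annuli whose moduli diverge, and iterates a disk surrounded by
each annulus until the disk reaches a definite chordal size. The Lipschitz
continuity of $f$ and Hsia's Montel-type theorem \cite{Hsia} then give a
contradiction. Hsia's theorem requires omitted values in $\bP^1$, whereas
$\sJ(f)$ need not meet $\bP^1$, and much of that proof is a case analysis that
selects three marked points in $\bP^1$ and shows that two of them are omitted.

We keep two ideas from \cite{MR,Okuyama}: marking finitely many points, and
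stopping the iteration just before a disk becomes large. The difference is that
our marked points are arbitrary points of $\sJ(f)$, and that a disk counts as
large when it contains their center. A Fatou annulus contains no marked point,
so attaching it to a small disk leaves the disk small. The Schwarz lemma then
bounds the modulus directly. No sequence of annuli, case analysis, Lipschitz
estimate, or equicontinuity theorem is needed.

Both theorems are proved in Section \ref{sec:proof}, and in Section
\ref{sec:sharp} we see that equality can hold in \eqref{eq:bound}. For the
potential theoretic applications of Theorem \ref{th:up}, which are not
revisited here, see \cite[\S 4, \S 5]{Okuyama}.

\section{Background}\label{sec:background}

\subsection{Standard facts}
Besides the description of $\sP^1$ in Section \ref{sec:intro}, we use the
following foundational facts; see \cite[Chapters 2, 9, and 10]{BR},
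\cite[Chapters 6--8]{Benedetto}, and \cite[\S 3--\S 5]{Jonsson}.
\begin{itemize}
\item[(a)] A non-constant $h\in K(z)$ acts on $\sP^1$ as a continuous open
 surjection with finite fibers, preserving both $\bP^1$ and $\sH^1$.
 The elements of $\PGL(2,K)$ preserve $\rho$.
\item[(b)] If $\deg f>1$, then $\sJ(f)$ is non-empty, compact, and disjoint from
 $E(f)$, and $f^{-1}(\sJ(f))=\sJ(f)=\sJ(f^p)$ for every $p\ge 1$.
\end{itemize}

Setting $|\cS|:=|z|_{\cS}$ and $|\infty|:=+\infty$ extends the absolute value
continuously to $\sP^1$. For $r>0$, the open disk
\begin{gather*}
 \sD_r:=\{\cS\in\sP^1:|\cS|<r\}
\end{gather*}
is the component of $\sP^1\setminus\{\cS_{B(0,r)}\}$ containing $0$, and its
only boundary point is $\cS_{B(0,r)}$.

If both ends of an annulus $A$ are of type II or III, then each component of
$\sP^1\setminus A$ contains a point of $\bP^1$. Choosing $m\in\PGL(2,K)$ that
sends $0$ and $\infty$ to two such points, we have
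\begin{gather}
 A=m\bigl(\{r<|\cdot|<r'\}\bigr)\quad\text{and}\quad\Mod A=\log(r'/r)
 \label{eq:round}
\end{gather}
for some $0<r<r'$.

\subsection{Images of open disks}
The next two lemmas are forms of well-known facts: the image of an open disk is
an open disk or $\sP^1$ (see \cite[Chapter 9]{BR}), and the Schwarz lemma.
We include their proofs.

\begin{lemma}\label{th:majority}
Let $h\in K(z)$ be non-constant, let $r>0$, and let $\cS_0$ be the center of a
set $T$ of three distinct points of $\sP^1$. Then $h(\sD_r)$ contains $\cS_0$
if and only if it contains at least two points of $T$.
\end{lemma}

\begin{proof}
The set $W:=h(\sD_r)$ is connected, hence convex. It is also open, and
$W\cup\{h(\cS_{B(0,r)})\}=h(\overline{\sD_r})$ is compact, so $W$ has at most one
boundary point. An interval that meets $W$ and has both endpoints outside $W$
would contain two boundary points of $W$. Hence $\sP^1\setminus W$ is convex too.
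One of the two convex sets $W$ and $\sP^1\setminus W$ contains at least two
points of $T$, and that one contains $\cS_0$.
\end{proof}

\begin{lemma}[Schwarz lemma]\label{th:Schwarz}
Let $h\in K(z)$ be non-constant, and let $\cS_0\notin h(\sD_1)$ be a point of
type II or III. Then for every $t\in(0,1)$ and every
$\cS\in h(\sD_t)\cap\sH^1$,
\begin{gather*}
 \rho(\cS,\cS_0)\ge\log(1/t).
\end{gather*}
\end{lemma}

\begin{proof}
We may change the coordinate on the target so that $h(0)=0$ and
$\cS_0=\cS_{B(0,R)}$ for some $R>0$. Indeed, write $\cS_0=\cS_{B(a,r)}$.
If $h(0)\in B(a,r)$, a translation suffices. If not, first apply $1/(z-a)$,
which sends $\cS_0$ to $\cS_{B(0,1/r)}$ and $h(0)$ into $B(0,1/r)$.

Now the connected set $h(\sD_1)$ lies in $\sD_R$. Thus
$h(z)=\sum_{k\ge 1}c_kz^k$ on $\{z\in K:|z|<1\}$, and $|c_k|\le R$ for all $k$
by Cauchy's estimates. Hence $|h|\le Rt$ on $\sD_t\cap K$, and by continuity on
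$\sD_t$. It follows that $\diam\cS\le|\cS|\le Rt$ and $\cS_0\in[\cS,\infty]$,
so \eqref{eq:rho} gives $\rho(\cS,\cS_0)=\log(R/\diam\cS)\ge\log(1/t)$.
\end{proof}

\section{Proofs of Theorems \ref{th:up} and \ref{th:bound}}\label{sec:proof}

\begin{proof}[Proof of Theorem $\ref{th:bound}$]
By (a), $f^{-1}(\cS_0)$ is a non-empty finite subset of $\sH^1$, so the maximum
in \eqref{eq:bound} is finite.

Let $A$ separate $\sJ(f)$. Moving its ends slightly toward each other gives a
separating annulus whose modulus is arbitrarily close to $\Mod A$, so we may
assume that $A$ has the form \eqref{eq:round}. Take $\alpha,\beta\in K$ with
$r<|\alpha|<|\beta|<r'$, and put $t:=|\alpha/\beta|$. Both transformations
$m(\beta z)$ and $m(\alpha/z)$ map $\sD_1\setminus\sD_t$ into $A$. They map
$\sD_t$ onto two disjoint sets, each of which contains a component of
$\sP^1\setminus A$. Hence one of these transformations, say $\phi$, satisfies
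\begin{gather*}
 \phi(\sD_1\setminus\sD_t)\subset\sF(f),\qquad
 \phi(\sD_t)\cap\sJ(f)\neq\emptyset,\qquad
 \cS_0\notin\phi(\sD_t).
\end{gather*}

By \eqref{eq:Julia}, there is a least $n\ge 1$ such that
$\cS_0\in f^n(\phi(\sD_t))$. Put $h:=f^{n-1}\circ\phi$. Then
\begin{gather*}
 h(\sD_t)\text{ omits }\cS_0\text{ and contains some }\cS_1\in f^{-1}(\cS_0).
\end{gather*}
Since $h(\sD_1\setminus\sD_t)\subset\sF(f)$ and $T\subset\sJ(f)$, the sets
$h(\sD_1)$ and $h(\sD_t)$ contain the same points of $T$. By Lemma
\ref{th:majority}, $h(\sD_1)$ therefore omits $\cS_0$ as well. Lemma
\ref{th:Schwarz} now gives
\begin{gather*}
 \log|\beta/\alpha|=\log(1/t)\le\rho(\cS_1,\cS_0)
 \le\max_{\cS\in f^{-1}(\cS_0)}\rho(\cS,\cS_0).
\end{gather*}
Letting $|\alpha|\searrow r$ and $|\beta|\nearrow r'$, we obtain \eqref{eq:bound}.
\end{proof}

What remains of Theorem \ref{th:up} concerns isolated points. This part is well
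known and is quoted without proof in \cite{Okuyama}; we include the usual
argument.

\begin{proof}[Proof of Theorem $\ref{th:up}$]
Suppose that $f^{-1}(\cS)=\{\cS\}$ for some $\cS\in\sH^1$. Then the open set
$\sP^1\setminus\{\cS\}$ violates \eqref{eq:Julia}, so $\sJ(f)=\{\cS\}$, which is
not uniformly perfect.

Suppose next that $\sJ(f)$ has an isolated point $\cS$, and take an open set $U$
with $U\cap\sJ(f)=\{\cS\}$. By (b) and by \eqref{eq:Julia} applied to $f^p$,
\begin{gather*}
 \sJ(f)=\sJ(f)\cap\bigcup_{n\ge 1}f^{pn}(U)=\{f^{pn}(\cS):n\ge 1\}
 \quad\text{for every }p\ge 1.
\end{gather*}
The case $p=1$ shows that $\cS$ is periodic, and taking $p$ to be its period
gives $\sJ(f)=\{\cS\}$. Thus $f^{-1}(\cS)=\{\cS\}$, and $\cS\in\sH^1$ because
$\cS\notin E(f)$. So $f$ has a potentially good reduction.

Consequently, if $f$ has no potentially good reductions, then the non-empty
compact set $\sJ(f)$ has no isolated points. In particular it contains three
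distinct points, and it is uniformly perfect by Theorem \ref{th:bound}.
\end{proof}

\section{Sharpness of the bound}\label{sec:sharp}

Equality in \eqref{eq:bound} occurs over every $K$ and in every degree $d\ge 3$.
The residue field of $K$ is infinite, so there are $a_1,\ldots,a_d\in B(0,1)$
with $|a_i-a_j|=1$ for $i\neq j$. Take $c\in K$ with $0<|c|<1$, and put
\begin{gather*}
 f(z):=\frac{(z-a_1)\cdots(z-a_d)}{c}.
\end{gather*}
Write $\sB(a,r):=\{\cS\neq\infty:|z-a|_{\cS}\le r\}$ and $\cS_g:=\cS_{B(0,1)}$.
The open set $\sP^1\setminus\sB(0,1)$ is mapped into itself, so
$\sJ(f)\subset\sB(0,1)$. The preimage of $\sB(0,1)$ is the union of the $d$
disjoint disks $\sB(a_i,|c|)$. Each of them is mapped bijectively onto
$\sB(0,1)$, with $\cS_{B(a_i,|c|)}$ going to $\cS_g$.

Hence $\sJ(f)$ lies in the union of these disks and meets each of them.
So $\cS_g$ is the center of three Julia points, and for $\cS_0=\cS_g$ the maximum
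in \eqref{eq:bound} is $\log(1/|c|)$. The annulus $A(\cS_{B(a_1,|c|)},\cS_g)$
separates $\sJ(f)$ and has exactly this modulus.

\begin{remark}
For a general $f$ and $\cS_0=\cS_g$, the maximum in \eqref{eq:bound} is minus the
logarithm of the Gauss pre-image radius of Rumely--Winburn. By
\cite[Theorems 0.1 and 0.3]{RW}, it equals the logarithm of the best chordal
Lipschitz constant of $f$ on $\bP^1$, and it is at most $\log(1/|\Res(f)|)$, where
$\Res(f)$ is the resultant of a normalized homogeneous lift of $f$. Thus
$\Mod A\le\log(1/|\Res(f)|)$ for every annulus $A$ separating $\sJ(f)$, whenever
$\cS_g$ is the center of three Julia points.
\end{remark}

\end{document}
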